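# Block permutation for change-point detection under local dependency: finite-sample validity for every scan statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent observations, a permutation test for a change-point is valid whatever statistic is used. For dependent observations it is common to permute blocks, but the existing justifications are asymptotic and require a limit theorem for the statistic. We prove a finite-sample guarantee for every statistic that maximizes two-sample scores over the block boundaries. The scores are arbitrary, the data may be non-Euclidean, and no gaps are left between blocks. For any function of a stationary Markov chain, the error in the level of a trimmed scan is at most a constant times one coefficient of dependence between adjacent unordered blocks, however long the sequence is. Let $\Phi^2$ be the mean-square contingency between consecutive observations and $L$ the block length. For reversible Doeblin chains the worst-case excess type I error has exact order $\min(1,\Phi/L)$. For reversible chains with a positive transition density, it vanishes as $L\to\infty$ if and only if $\Phi<\infty$. For Gaussian autoregressions, a block length exponential in the dimension is necessary and sufficient for uniform validity.

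## 1 Introduction

Many change-point tests for a sequence $\mathbf y_1,\dots,\mathbf y_n$ of vectors, networks or other objects are scans. A two-sample score is computed at each candidate split, and the largest score is the test statistic. The score may come from a similarity graph (Chen and Zhang, 2015), from pairwise distances (Matteson and James, 2014), or from a trained classifier (Londschien, Bühlmann and Kovács, 2023). Its null distribution is often intractable. For independent observations this causes no difficulty, since permutation calibrates every statistic exactly.

Serial dependence removes that guarantee, and the usual remedy is to permute blocks. Kirch (2007) justified this for CUSUM-type statistics of linear processes, by showing that the original and permuted statistics have the same limit. Chen (2019) brought block permutation to high-dimensional and non-Euclidean data, and supported its control of the type I error by simulation. The review of Song (2026) notes that block permutation still generally rests on asymptotic arguments. Kang and Seo (2026) assume exchangeable blocks. They point out that short-range dependence does not imply this assumption, and they give no bound on the resulting error.

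Other guarantees are obtained by changing the test. One can design a score with a pivotal limit (Jiang, Zhu and Shao, 2024; Zhang, Zhu and Shao, 2026). One can also delete the observations between blocks, in the manner of Yu (1994), or test widely spaced subsequences and combine the results (Ghoshal et al., 2026). These approaches leave open whether block permutation itself keeps the main property of ordinary permutation, namely validity for any score.

In this work we show that it does, and we determine how long the blocks must be. For trimmed scans our bound depends neither on the score nor on $n$. No central limit theorem, moment condition or graph condition enters it. Such a bound cannot come from approximate exchangeability. With $L$ fixed and $n$ large, the dependence between neighboring blocks is generally easy to detect, and the splits taken together determine the order of the blocks. We show that a *maximum* over splits cannot accumulate this evidence.

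The paper is arranged as follows. Section 2 recalls the method of Chen (2019). Section 3 gives the finite-sample guarantee, and Section 4 bounds the dependence coefficient that appears in it. Section 5 gives matching lower bounds. Section 6 discusses the choice of blocks and sequences that contain change-points. The longer proofs are in the Appendix.

## 2 A brief review of Chen (2019)

Let $G$ be a similarity graph on the pooled observations, such as the minimum spanning tree. Let $R_G(t)$ count the edges between $\{\mathbf y_1,\dots,\mathbf y_t\}$ and $\{\mathbf y_{t+1},\dots,\mathbf y_n\}$. A small count suggests a change at $t$. Chen (2019) standardizes $-R_G(t)$, maximizes it over $0.05n\le t\le 0.95n$, and calibrates the maximum by circular block permutation (CBP). In CBP the sequence is rotated to a random starting point and cut into blocks of length $L$, which are then shuffled.

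That paper computes the CBP mean of $R_G(t)$. At multiples of $L$ it also computes the variance, and it obtains a Gaussian limit under conditions on $G$. These results describe the resampling distribution given the data. They do not compare it with the distribution of the statistic under a dependent null hypothesis. We make that comparison below, with the blocking held fixed across permutations as in Kirch (2007). Random starting points are discussed in Section 6.1.

## 3 A block permutation framework for arbitrary scan statistics

### 3.1 Scan statistics and local dependency

All random elements take values in standard Borel spaces. Braces denote multisets, so they record values but not order. Let $n=mL$ with $L=2\ell$ even, and put
$$
b_a=\{\mathbf y_{(a-1)L+1},\dots,\mathbf y_{aL}\},\qquad a=1,\dots,m .
$$
Fix an integer $1\le m_0\le m/2$ and let $m_1=m-m_0$. A *scan statistic* is any statistic
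$$
T=\max_{m_0\le a\le m_1}T_a\big(\{b_1,\dots,b_a\},\{b_{a+1},\dots,b_m\}\big)
$$
with real measurable $T_a$.

This includes the edge-count scan over block boundaries, for any graph built without reference to time order, standardized by its block permutation moments. It also includes kernel scans with a data-driven kernel, classifiers refitted at every split, and two-sample statistics at a single split. Independent random seeds are handled by conditioning on them.

Let $T^\pi$ be the statistic after a uniformly random permutation $\pi$ of the blocks. With $\xi$ an independent uniform variable on $[0,1]$, the $p$-value is
$$
p=\mathsf P_\pi(T^\pi>T)+\xi\,\mathsf P_\pi(T^\pi=T).
$$
The usual choice $\xi=1$ can only lower the rejection probability.

We model the null hypothesis through a state, which need not be observed and is not used by the test.

**Condition 1.** There are random elements $\mathbf x_t$ such that $(\mathbf x_t,\mathbf y_t)_{t\in\mathbb Z}$ is stationary and, given $\mathbf x_0$, the past $(\mathbf x_t,\mathbf y_t)_{t\le0}$ is independent of the future $(\mathbf x_t,\mathbf y_t)_{t>0}$.

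This holds for every function of a stationary Markov chain, including autoregressions of any order and hidden Markov models. When $(\mathbf y_t)$ is itself Markov, we take $\mathbf x_t=\mathbf y_t$.

For random elements $V$ and $U$, let
$$
\varphi(V,U)=\left\|\frac{d\mathsf P_{V,U}}{d(\mathsf P_V\otimes \mathsf P_U)}-1\right\|_{L^2(\mathsf P_V\otimes \mathsf P_U)},
$$
with $\varphi=\infty$ if the density does not exist. Its square is the mean-square contingency (Rényi, 1959). Define
$$
V_\ell=(\mathbf x_{-\ell},\{\mathbf y_{-\ell+1},\dots,\mathbf y_0\}),\qquad
U_\ell=(\{\mathbf y_1,\dots,\mathbf y_\ell\},\mathbf x_\ell),\qquad
\kappa_L=\varphi(V_\ell,U_\ell).
$$
These two half-blocks are adjacent. The coefficient $\kappa_L$ can nevertheless be small, because the multisets hide which observations lie next to the boundary.

### 3.2 Type I error under block permutation

**Theorem 3.1.** *There is an absolute constant $C$ such that, under Condition 1, for all $m$, $m_0$, $L$ and every scan statistic,*
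$$
\sup_{0<\alpha<1}\big|\mathsf P(p\le\alpha)-\alpha\big|\le C\,\kappa_L\sqrt{\log(m/m_0)} .
$$

If a fixed fraction of the sequence is trimmed, the error is $O(\kappa_L)$ uniformly in $n$. Scanning all block boundaries costs a factor $\sqrt{\log m}$.

The theorem follows from a comparison inequality for Markov chains. For a sequence $Z_1,\dots,Z_m$, write $A_a=\{Z_1,\dots,Z_a\}$ and $B_a=\{Z_{a+1},\dots,Z_m\}$. A *scan weight* is a product
$$
S=\prod_{a=m_0}^{m_1}s_a(A_a,B_a)
$$
of measurable functions with values in $[0,1]$.

**Theorem 3.2.** *Let $(Z_a)$ be a stationary Markov chain with $\kappa=\varphi(Z_1,Z_2)$. Let $\mathsf E_0$ denote expectation when the $Z_a$ are instead independent with the same marginal. There is an absolute constant $C$ such that every scan weight satisfies*
$$
|\mathsf ES-\mathsf E_0S|\le C\kappa\sqrt{\log(m/m_0)} .
$$

The proof is in Appendix A.1.

*Proof of Theorem 3.1.* Let $Z_a$ consist of the multiset of the first half of block $a$, the state at time $(a-1)L+\ell$, and the multiset of the second half. Given this middle state, what precedes it is independent of what follows it. Hence $(Z_a)$ is a stationary Markov chain. For the same reason, the two outer half-blocks cancel from the density ratio of $(Z_1,Z_2)$, so $\varphi(Z_1,Z_2)=\kappa_L$.

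Given the data, the probability that $p\le\alpha$ is
$$
1-(1-\theta)I_{T\le c}-\theta I_{T<c},
$$
where $c$ and $\theta\in[0,1]$ are determined by the permutation distribution. Both are functions of $A_a\cup B_a$, for every $a$. Now $I_{T\le c}=\prod_aI_{T_a\le c}$, and likewise for the strict inequality. The two subtracted terms are therefore scan weights. Under $\mathsf E_0$ the blocks are exchangeable, and the expression has mean exactly $\alpha$. Apply Theorem 3.2 twice. ∎

**Remark 3.3.** Condition 1 can be dropped at the price of one more term. Let $(\mathbf x_t,\mathbf y_t)$ be any stationary sequence; for example, $\mathbf x_t$ may list the last few observations. Let $\iota$ be the conditional mutual information between past and future given $\mathbf x_0$. The relative entropy of $(Z_1,\dots,Z_m)$ from the Markov chain with the same consecutive-pair law is $\sum_a I(Z_{a+1};Z_1,\dots,Z_{a-1}\mid Z_a)\le m\iota$, by the chain rule. By Pinsker's inequality, Theorem 3.1 holds with $\varphi(Z_1,Z_2)$ in place of $\kappa_L$ and with $\sqrt{m\iota/2}$ added.

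## 4 Bounds on $\kappa_L$

The first bound is qualitative and requires only nondegeneracy.

**Condition 2.** We have $\kappa_L<\infty$ for some $L$. For some $k$, the joint law of $\mathbf x_0$ and $(\mathbf y_1,\dots,\mathbf y_k,\mathbf x_k)$ has the same null sets as the product of its two marginals.

For a Markov chain $(\mathbf y_t)$, write $\Phi=\varphi(\mathbf y_0,\mathbf y_1)$. Transition densities are always taken relative to the stationary law.

**Theorem 4.1.** *Under Condition 1, $\kappa_L$ is nonincreasing in $L$. Moreover:*

*(a) Under Condition 2, $\kappa_L\to0$ as $L\to\infty$.*

*(b) If $(\mathbf y_t)$ is Markov with transition density at least $\epsilon>0$ (a Doeblin chain), then $\kappa_L\le4\Phi/(\epsilon L)$.*

*(c) Let $\mathbf y_t=\rho\mathbf y_{t-1}+\boldsymbol\varepsilon_t$ in $\mathbb R^d$, with $0<|\rho|<1$ and i.i.d. nondegenerate Gaussian noise. Then $\kappa_L\le e^{Cd}L^{-\beta}$, where $C,\beta>0$ depend only on $\rho$.*

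The proof is in Appendix A.2.

**Remark 4.2.** Condition 2 holds for a hidden Markov model whose hidden chain has a positive, square-integrable transition density, whatever the emission laws.

It also holds for every Gaussian vector ARMA process whose spectral density is positive definite at all frequencies. Such a process is the sum of nondegenerate white noise and an independent Gaussian ARMA process. Let $\mathbf x_t$ be the state in a stable, controllable realization of the latter. For large $k$, the vector $(\mathbf x_0,\mathbf y_1,\dots,\mathbf y_k,\mathbf x_k)$ is nondegenerate Gaussian. Any two complementary parts of it then have a positive, square-integrable density ratio. This covers the five time series models of Chen (2019) when the noise is Gaussian.

## 5 Worst-case type I error

Fix $\alpha\in(0,1)$ and a trimming fraction $\delta\in(0,1/2]$. For a given process, define
$$
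\Delta_L=\sup\ \mathsf P(p\le\alpha)-\alpha ,
$$
where the supremum is over all $m$, all $m_0\ge\delta m$ and all scan statistics. Theorem 3.1 gives $\Delta_L\le C\kappa_L\sqrt{\log(1/\delta)}$. The next result goes in the other direction.

**Theorem 5.1.** *Let $(\mathbf y_t)$ be a stationary reversible Markov chain with an almost everywhere positive transition density, and let $\Phi\in[0,\infty]$ be as above. For every even $L$,*
$$
\Delta_L\ge\frac{\min(\alpha,1-\alpha)}{100}\min\Big(1,\frac{\Phi}{L}\Big),
\qquad
\alpha+\Delta_L\ge1-\frac1\alpha\exp\Big(-\frac{\Phi^2}{5L^2}\Big).
$$

The proof is in Appendix A.3. The statistic used there is of a familiar kind: it is a quadratic form in a difference of feature means, as in a kernel two-sample test. Combining Theorems 3.1, 4.1 and 5.1 gives the following.

**Corollary 5.2.** *Let $(\mathbf y_t)$ be as in Theorem 5.1.*

*(a) If $\Phi<\infty$, then $\Delta_L\to0$. If $\Phi=\infty$, the worst-case type I error equals one for every even $L$.*

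*(b) If the transition density is at least $\epsilon$, then $\Delta_L$ lies between two positive multiples of $\min(1,\Phi/L)$. The multiples depend only on $\alpha,\delta,\epsilon$.*

*(c) For the autoregression in Theorem 4.1(c), $\Phi^2=(1-\rho^2)^{-d}-1$. Let $d\to\infty$ with $\rho$ fixed. The worst-case type I error tends to one if $L=o\big((1-\rho^2)^{-d/2}\big)$. It tends to $\alpha$ if $L\ge e^{C'd}$, for a suitable $C'=C'(\rho)$.*

## 6 Discussion

### 6.1 Choice of $L$ and of the blocking

Block lengths are usually matched to the range of the autocorrelation. Corollary 5.2 shows that protection for all statistics is governed by $\Phi$, which can be much larger. Consider the chain on $N$ states that stays put with probability $1/2$ and otherwise draws a uniform state. It mixes in a bounded number of steps, but $\Phi=\sqrt{N-1}/2$. Uniform validity therefore holds exactly when $L/\sqrt N\to\infty$.

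For the Gaussian autoregression with $\rho=0.1$, $\Phi$ is about $0.33$, $1.3$ and $152$ in dimensions $10$, $100$ and $1000$. These figures concern the worst case, and a particular score may tolerate shorter blocks. We have not optimized $C$, and $L$ must be chosen independently of the data being tested.

Theorem 3.1 still applies if an offset in $\{0,\dots,L-1\}$ is drawn once and used for both the observed and the permuted statistics, with the two incomplete end blocks omitted. CBP redraws the offset for each permutation. Theorem 5.1 holds for that scheme too, because every offset gives the same limit in its proof. We have not proved the upper bound for it.

The comparison with independent blocks does require splits at block boundaries. Take the symmetric chain on $\{0,1\}$ with flip probability $q\in(0,1)$, $q\ne1/2$. The event that both $\sum_{t\le aL-1}\mathbf y_t$ and $\sum_{t\le aL+1}\mathbf y_t$ are even has probability $(1-q)/2$. For independent blocks its probability is $1/4$, however large $L$ is.

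### 6.2 Extension to sequences with change-points

Theorem 3.2 also applies under alternatives. Suppose the data consist of $K$ independent stationary segments of whole blocks, each satisfying Condition 1 with $\kappa_L\le\kappa$. Let $S=\prod_{a<m}s_a$, where $s_a\in[0,1]$ depends on $\{b_1,\dots,b_a\}$ and on the unordered blocks of each segment.

With all other segments held fixed, $S$ is a scan weight for the remaining one. Replacing the segments one at a time shows that making all blocks independent changes $\mathsf ES$ by at most $CK\kappa\sqrt{\log m}$.

As in the proof of Theorem 3.1, this applies to the power of the test. It also applies to the localization event that $T_a<T_\tau$ whenever $|a-\tau|>r$, where $\tau$ is a true change-point. Power and localization guarantees of this form therefore carry over from independent blocks, with an error of that order.

## Appendix A: Proofs for theorems

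### A.1 Proof of Theorem 3.2

Put $\Lambda=\log(m/m_0)\ge\log2$. We may assume $\kappa^2\Lambda\le1$. Let $\nu$ be the law of $Z_1$, and let $f=1+h$ be the density of $(Z_1,Z_2)$ relative to $\nu^2$. Then $\|h\|_2=\kappa$, and $h$ integrates to zero in each argument. We write $\operatorname{av}$ for an arithmetic mean.

We will pair a forward weight with a backward survival probability and show that both have bounded total conditional variance. This resembles the hybrid argument for regular branching programs of Braverman et al. (2014). The two unscanned ends are handled by an auxiliary lemma, proved in Section A.1.1. Han and Niles-Weed (2024) give related bounds for shuffled independent variables.

**Lemma A.1.** *For $a\ge0$, let $F_a$ be the average of $\prod_{b=1}^af(Z_b,Z_{b+1})$ over all orderings of $Z_1,\dots,Z_a$, with $Z_{a+1}$ kept last. Then $\mathsf E_0(1-F_a)_+\le8\kappa$.*

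**Step 1: Damping the density.** Let $F=F_{m_0-1}$. Let $F'$ be the same quantity for the reversed chain, so that it is a function of $Z_{m_1+1}$ and $B_{m_1+1}$. By the symmetry of $S$ in the unscanned coordinates,
$$
\mathsf ES=\mathsf E_0[SFF'R],\qquad R=\prod_{a=m_0}^{m_1}f(Z_a,Z_{a+1}).
$$
Set $u=\min(F,1)$ and $w=\min(F',1)$. In the rest of this proof, sums, products and maxima over $a$ run from $m_0$ to $m_1$. With $x$ averaged over $A_a$ and $y$ over $B_a$, define
$$
\bar h_a=\operatorname{av}_{x,y}h(x,y),\qquad H_a^2=\operatorname{av}_{x,y}h(x,y)^2,
$$
$$
r_a^2=\operatorname{av}_x\big(\operatorname{av}_yh(x,y)\big)^2,\qquad
c_a^2=\operatorname{av}_y\big(\operatorname{av}_xh(x,y)\big)^2 .
$$
Orthogonality gives
$$
\mathsf E_0\bar h_a^2=\frac{\kappa^2}{a(m-a)},\qquad \mathsf E_0r_a^2=\frac{\kappa^2}{m-a},\qquad \mathsf E_0c_a^2=\frac{\kappa^2}{a}.
$$
If $j\le a<2j$ and $a\le m/2$, then
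$$
H_a^2\le\frac2{jm}\sum_{i<2j}\ \sum_{i'>i}h(Z_i,Z_{i'})^2 ,
$$
and the right side has mean at most $4\kappa^2$. Apply this with $j=m_0,2m_0,4m_0,\dots$, and symmetrically for $a\ge m/2$. Altogether,
$$
\sum_a(\mathsf E_0\bar h_a^2)^{1/2}\le C\kappa,\qquad
\sum_a\mathsf E_0(r_a^2+c_a^2)+\mathsf E_0\max_aH_a^2\le C\kappa^2\Lambda. \tag{A.1}
$$

Put
$$
\gamma_a=2|\bar h_a|+4r_a^2+2c_a^2,\qquad k_a=\frac{I_{H_a\le1/4}}{1+\gamma_a},\qquad K=uw\prod_ak_a .
$$
By Lemma A.1, Markov's inequality and (A.1),
$$
\mathsf E_0(1-K)\le16\kappa+\sum_a\mathsf E_0\gamma_a+16\,\mathsf E_0\max_aH_a^2\le C\kappa\sqrt\Lambda. \tag{A.2}
$$
We will prove that every scan weight satisfies
$$
|\mathsf E_0[SKR]-\mathsf E_0[SK]|\le C\kappa\sqrt\Lambda. \tag{A.3}
$$
This is enough. Since $K\le FF'$, we have
$$
0\le\mathsf ES-\mathsf E_0[SKR]\le1-\mathsf E_0[KR].
$$
The right side is at most $C\kappa\sqrt\Lambda$, by (A.2) and by (A.3) with $S=1$. Applying (A.3) and (A.2) once more gives the theorem.

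**Step 2: A telescoping identity.** Under $\mathsf E_0$ we may first draw $m$ labelled points and then arrange them in uniformly random order. Fix the points, and let $\mathbb E$ average over the order. Points with equal values are distinguished by their labels.

Let $\mathcal F_a$ be generated by $Z_1,\dots,Z_a$, and let $\mathbb E_a$ denote conditioning on $A_a$. Given $A_a$, the orders of $A_a$ and $B_a$ are independent and uniform. Put $\sigma_a=s_ak_a$. For $m_0\le a\le m_1+1$, define
$$
v_a=\mathbb E\Big[u\prod_{b=m_0}^{a-1}\sigma_bf(Z_b,Z_{b+1})\ \Big|\ A_a,Z_a\Big],\qquad
g_a=\mathbb E\Big[w\prod_{b=a}^{m_1}\sigma_b\ \Big|\ \mathcal F_a\Big].
$$
Both are functions of $(A_a,Z_a)$, with $v_a\ge0$ and $0\le g_a\le1$. Also $v_{m_0}=u$ and $g_{m_1+1}=w$.

Under $\mathbb E_a$, let $\bar v_a$ and $D_a$ be the mean and standard deviation of $v_a$. Let $\bar g_a$ and $D_a'$ be those of $g_{a+1}$. Conditional independence gives
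$$
g_a=\sigma_a\bar g_a,\qquad v_{a+1}=\sigma_a(\bar v_a+e_a),\qquad
e_a=\mathbb E[v_ah(Z_a,Z_{a+1})\mid A_a,Z_{a+1}].
$$
Split $v_a$ into its conditional mean and the remainder. The Cauchy–Schwarz inequality yields
$$
|\mathbb E_ae_a|\le\bar v_a|\bar h_a|+D_ar_a,\qquad
(\mathbb E_ae_a^2)^{1/2}\le\bar v_ac_a+D_aH_a. \tag{A.4}
$$

We have $\mathbb E[SKR]=\mathbb E[v_{m_1+1}g_{m_1+1}]$ and $\mathbb E[SK]=\mathbb E[v_{m_0}g_{m_0}]$. Furthermore,
$$
\mathbb E_a[v_{a+1}g_{a+1}-v_ag_a]=\sigma_a\mathbb E_a[e_ag_{a+1}],
$$
and $|\mathbb E_a[e_ag_{a+1}]|\le|\mathbb E_ae_a|+D_a'(\mathbb E_ae_a^2)^{1/2}$. Hence
$$
|\mathbb E[SKR]-\mathbb E[SK]|\le\sum_a\mathbb E\big[\bar v_a|\bar h_a|+D_ar_a+\sigma_a\bar v_aD_a'c_a+D_aH_aD_a'\big]. \tag{A.5}
$$

**Step 3: Three variance estimates.** We claim that
$$
\mathbb Ev_a^2\le1\quad(m_0\le a\le m_1+1),\qquad\sum_a\mathbb ED_a^2\le2, \tag{A.6}
$$
$$
\sum_a\mathbb E(\sigma_a\bar v_aD_a')^2\le22, \tag{A.7}
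$$
$$
\sum_a\mathbb E(H_aD_a')^2\le\mathbb E\max_aH_a^2. \tag{A.8}
$$

When $H_a\le1/4$, (A.4) and $2\bar v_aD_ar_a\le4\bar v_a^2r_a^2+D_a^2/4$ give
$$
2\bar v_a|\mathbb E_ae_a|+\mathbb E_ae_a^2\le\gamma_a\bar v_a^2+D_a^2/2. \tag{A.9}
$$
When $H_a>1/4$, we have $\sigma_a=0$. Put
$$
J_a=\frac{\gamma_a\bar v_a^2}{1+\gamma_a}+\frac{D_a^2}{2}.
$$
Since $\sigma_a\le(1+\gamma_a)^{-1}$, in both cases
$$
\mathbb E_av_{a+1}^2\le\frac{\bar v_a^2}{1+\gamma_a}+\frac{D_a^2}2=\mathbb E_av_a^2-J_a .
$$
As $v_{m_0}\le1$, summation proves $\sum_a\mathbb EJ_a\le1$ and (A.6).

For (A.7), note that squaring is 2-Lipschitz on $[0,1]$. The conditional standard deviation of $g_{a+1}^2$ is therefore at most $2D_a'$. Using $(\bar v_a+e_a)^2\ge\bar v_a^2+2\bar v_ae_a$, we obtain
$$
\begin{aligned}
\mathbb E_a[v_{a+1}^2g_{a+1}^2]
&\ge\sigma_a^2\Big(\bar v_a^2\bar g_a^2+(\bar v_aD_a')^2-2\bar v_a|\mathbb E_ae_a|-4\bar v_aD_a'(\mathbb E_ae_a^2)^{1/2}\Big)\\
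&\ge(\sigma_a\bar v_a\bar g_a)^2+\tfrac12(\sigma_a\bar v_aD_a')^2-8J_a .
\end{aligned}
$$
The last line uses $4st\le s^2/2+8t^2$ and (A.9). On the other hand,
$$
\mathbb E_a[v_a^2g_a^2]\le(\sigma_a\bar v_a\bar g_a)^2+D_a^2 .
$$
Subtract, take expectations and sum over $a$. The telescoping part is at most one by (A.6). Half the sum in (A.7) is thus at most $1+8+2$.

For (A.8), observe that $(D_a')^2\le\mathbb E[g_{a+1}^2\mid\mathcal F_a]-g_a^2$. Hence $\mathbb E[\sum_{a\ge b}(D_a')^2\mid\mathcal F_b]\le1$ for every $b$. We now use a standard summation by parts (Garsia, 1973). The running maximum $M_b=\max_{a\le b}H_a^2$, with $M_{m_0-1}=0$, is $\mathcal F_b$-measurable and nondecreasing. Therefore
$$
\sum_a\mathbb E(H_aD_a')^2\le\sum_b\mathbb E\Big[(M_b-M_{b-1})\sum_{a\ge b}(D_a')^2\Big]\le\mathbb EM_{m_1}.
$$

**Step 4: Conclusion.** By Cauchy–Schwarz and (A.6)–(A.8), the right side of (A.5) is at most
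$$
\sum_a(\mathbb E\bar h_a^2)^{1/2}+\Big(2\sum_a\mathbb Er_a^2\Big)^{1/2}+\Big(22\sum_a\mathbb Ec_a^2\Big)^{1/2}+\Big(2\,\mathbb E\max_aH_a^2\Big)^{1/2}.
$$
Average over the points. Jensen's inequality and (A.1) give (A.3). ∎

#### A.1.1 Proof for Lemma A.1

We may assume $\kappa\le1/8$. Write $h_x=h(x,\cdot)\in L^2(\nu)$. Call a multiset $A$ *good* if $\operatorname{av}_{x\in A}\|h_x\|^2\le1/16$. Set $G_0=1$ and, for $|A|=a+1$,
$$
G_{a+1}(A;y)=I_{A\text{ good}}\ \operatorname{av}_{x\in A}G_a(A\setminus x;x)f(x,y).
$$
Then $0\le G_a\le F_a$. Also $\mathsf E_0G_a$ is the probability, under the chain, that $A_1,\dots,A_a$ are all good. The maximal ergodic inequality gives $\mathsf E_0G_a\ge1-16\kappa^2$.

It suffices to show $\|G_a\|^2\le1+32\kappa^2$, where norms are in $L^2$ of the relevant power of $\nu$. Indeed, this gives $\|G_a-1\|^2\le64\kappa^2$.

Write $G_a=\bar G_a+q_a$, where $\bar G_a(A)=\int G_a(A;y)\,\nu(dy)$. Let $\mathcal S$ be symmetrization in all $a+1$ arguments, which is an orthogonal projection. Put $d_a=\|(1-\mathcal S)\bar G_a\|^2$. Expanding $\|\mathcal S\bar G_a\|^2$ shows that
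$$
d_a=\frac a{a+1}\,\mathsf E_0\operatorname{Var}(\bar G_a\mid Z_2,\dots,Z_a),\qquad d_0=0 .
$$
The Efron–Stein inequality and $0\le\mathsf E_0\bar G_a\le1$ then give
$$
\|\bar G_a\|^2\le1+(a+1)d_a. \tag{A.10}
$$
We have $0\le\bar G_{a+1}\le\mathcal SG_a$ and $\|(1-\mathcal S)G_a\|^2\ge d_a/2-\|q_a\|^2$. Consequently,
$$
\|\bar G_{a+1}\|^2\le\|\bar G_a\|^2+2\|q_a\|^2-d_a/2. \tag{A.11}
$$

Next, $q_{a+1}(A;\cdot)$ vanishes unless $A$ is good, in which case it equals
$$
\operatorname{av}_x\bar G_a(A\setminus x)h_x+\operatorname{av}_xq_a(A\setminus x;x)h_x .
$$
By Cauchy–Schwarz, the second term restricted to good $A$ has squared norm at most $\|q_a\|^2/16$. In the squared norm of the unrestricted first term, the diagonal terms contribute $\kappa^2\|\bar G_a\|^2/(a+1)$. The off-diagonal terms contribute
$$
\frac a{a+1}\,\mathsf E_0\Big\|\int\bar G_a(\{x,Z_2,\dots,Z_a\})\,h_x\,\nu(dx)\Big\|^2\le\kappa^2d_a .
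$$
Here $\int h_x\,\nu(dx)=0$ allows us to center $\bar G_a$ in $x$ before applying Cauchy–Schwarz. Together with (A.10), these bounds give
$$
\|q_{a+1}\|^2\le\frac{2\kappa^2}{a+1}+4\kappa^2d_a+\frac{\|q_a\|^2}8. \tag{A.12}
$$

Let $N_a=\|\bar G_a\|^2-1+4\|q_a\|^2$. By (A.11), (A.12) and $\kappa\le1/8$,
$$
N_{a+1}\le N_a-\|q_a\|^2-\frac{d_a}4+\frac{8\kappa^2}{a+1}
\le N_a+\frac{32\kappa^2-N_a}{4(a+1)} ,
$$
where the second inequality uses (A.10). Since $N_0=0$, induction gives $N_a\le32\kappa^2$. Finally, $\|G_a\|^2\le1+N_a$. ∎

### A.2 Proof of Theorem 4.1

Let $h_\ell$ be the density ratio of $(V_\ell,U_\ell)$ minus one. For $\ell\ge\ell_0$, Condition 1 shows that $V_\ell$ and $U_\ell$ arise from $V_{\ell_0}$ and $U_{\ell_0}$ through two independent Markov kernels. Whenever $h_{\ell_0}$ exists, it follows that
$$
h_\ell=\mathsf E_\otimes[h_{\ell_0}\mid V_\ell,U_\ell], \tag{A.13}
$$
where $\mathsf E_\otimes$ makes the past and future independent. This proves monotonicity. If $(\mathbf y_t)$ is Markov with stationary law $\mu$ and transition density $f$, then (A.13) also holds with $f(\mathbf y_0,\mathbf y_1)-1$ in place of $h_{\ell_0}$.

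**(a)** The vectors $W_j=(\mathbf y_{(j-1)k+1},\dots,\mathbf y_{jk},\mathbf x_{jk})$ form a stationary Markov chain with an almost everywhere positive transition density $\tilde f$. Such a chain is irreducible and aperiodic. The law of $(W_1,W_N)$ therefore converges to the product law in total variation (Tierney, 1994, Theorem 1).

We first show that any event $E$ invariant under finite permutations of $W_1,W_2,\dots$ has probability zero or one. The argument adapts that of Hewitt and Savage (1955); see Palacios (1985) for earlier work on Markov chains.

Choose an event $E'$ depending on $W_1,\dots,W_j$ with $\mathsf P(E\triangle E')\le\zeta$. For $N>j+1$, let $\tau$ exchange coordinates $1,\dots,j$ with $N+1,\dots,N+j$. This multiplies the path density by
$$
R_N=\frac{\tilde f(W_{N+j},W_{j+1})\,\tilde f(W_N,W_1)\,\tilde f(W_j,W_{N+j+1})}{\tilde f(W_j,W_{j+1})\,\tilde f(W_N,W_{N+1})\,\tilde f(W_{N+j},W_{N+j+1})}.
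$$
Each denominator factor has a fixed law. Each numerator factor converges in law to $\tilde f$ evaluated at two independent points, which is positive. Thus $\limsup_N\mathsf P(R_N<\eta)\le\omega(\eta)$, where $\omega$ does not depend on $j$ and $\omega(\eta)\to0$ as $\eta\to0$.

Since $\tau^{-1}E=E$, a change of variables gives
$$
\mathsf P(E\triangle\tau^{-1}E')\le\zeta/\eta+\mathsf P(R_N<\eta).
$$
Also $\mathsf P(E'\cap\tau^{-1}E')\to\mathsf P(E')^2$ as $N\to\infty$. It follows that
$$
|\mathsf P(E)-\mathsf P(E)^2|\le3\zeta+\zeta/\eta+\omega(\eta).
$$
Let $\zeta\to0$ and then $\eta\to0$ to obtain the zero-one law.

Choose a multiple $\ell_0$ of $k$ with $h_{\ell_0}\in L^2$. Let $\mathcal E_j$ consist of the events of $(W_1,W_2,\dots)$ invariant under permutations of the first $j-1$ coordinates. Then $U_{jk}$ is $\mathcal E_j$-measurable, so (A.13) gives
$$
\|h_{jk}\|_2^2\le\int\mathsf E\Big[\big(\mathsf E[h_{\ell_0}(v,U_{\ell_0})\mid\mathcal E_j]\big)^2\Big]\,\mathsf P_{V_{\ell_0}}(dv).
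$$
The fields $\mathcal E_j$ decrease to a trivial field, and $h_{\ell_0}(v,U_{\ell_0})$ has mean zero. Reverse martingale convergence and dominated convergence show that the right side tends to zero.

**(b)** We may assume $\epsilon<1$ and write $f=\epsilon+(1-\epsilon)f'$. Generate $\mathbf y_1,\dots,\mathbf y_\ell$ by cutting each of the $\ell-1$ links independently with probability $\epsilon$, and filling the pieces with independent stationary $f'$-chains. Given the number $N$ of cuts, the $N+1$ pieces are exchangeable, and their first points are i.i.d. from $\mu$.

The multiset of the first $N$ pieces, together with the last piece, determines $U_\ell$. Let $\psi\in L^2(\mu)$ be centered. If $N\ge1$, the conditional mean of $\psi(\mathbf y_1)$ given this information is the average of $\psi$ over the first points of those $N$ pieces. Hence
$$
\|\mathsf E[\psi(\mathbf y_1)\mid U_\ell]\|_2^2\le\|\psi\|_2^2\ \mathsf E\frac1{\max(N,1)}\le\|\psi\|_2^2\ \mathsf E\frac2{N+1}\le\frac2{\epsilon\ell}\|\psi\|_2^2 .
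$$
This is an analogue of the maximal correlation bound of Dembo, Kagan and Shepp (2001). By time reversal, the same bound holds for $\mathbf y_0$ and $V_\ell$.

The function $f-1$ is centered in each argument. In (A.13) it is acted on by the tensor product of these two conditional expectations. Thus $\kappa_L\le2\Phi/(\epsilon\ell)$.

**(c)** Here $C$ and $\beta$ depend only on $\rho$ and may change from line to line. After an affine change of variables, $\mu=\mathcal N(0,I_d)$ and
$$
f(x,y)=(1-\rho^2)^{-d/2}\exp\frac{2\rho\langle x,y\rangle-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)} .
$$
With $\lambda_\pm=|\rho|/(2(1\pm|\rho|))$, we have
$$
e^{-\lambda_-(|x|^2+|y|^2)}\le f(x,y)\le e^{Cd}e^{\lambda_+(|x|^2+|y|^2)} .
$$
Since $\lambda_+<1/4$, there is $q>2$ with $\|f\|_q\le e^{Cd}$. By (A.13), $\|h_\ell\|_q\le e^{Cd}$. By interpolation between $L^1$ and $L^q$, it remains to prove $\|h_\ell\|_1\le e^{Cd}\ell^{-\beta}$.

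Let $z=\int e^{-\lambda_-|x|^2}\mu(dx)=(1-|\rho|)^{d/2}$. Then $f(x,y)\ge s(x)r(y)$, where $s(x)=ze^{-\lambda_-|x|^2}\le1$ and $r(y)=z^{-1}e^{-\lambda_-|y|^2}$ is a probability density.

We use the splitting construction (Nummelin, 1984). From state $x$, the chain restarts from $r\mu$ with probability $s(x)$. Under the law $\mathsf P_r$ with $\mathbf y_1\sim r\mu$, the tours between restarts are i.i.d., with mean length $1/\int s\,d\mu=z^{-2}$.

The law $\mathsf P_x$ of this split chain from time one, given $\mathbf y_0=x$, has density $\chi_x(\mathbf y_1)=f(x,\mathbf y_1)/r(\mathbf y_1)$ relative to $\mathsf P_r$. If we forget the order of the first $N$ tours, the density becomes the average of $\chi_x$ over their $N$ first points. Truncating $\chi_x$ at $M$ shows that this average is within
$$
\sqrt{M/N}+2\mathsf P_x(\chi_x(\mathbf y_1)>M)
$$
of one in $L^1(\mathsf P_r)$.

If these tours end before time $\ell$, their order does not affect $U_\ell$. Markov's inequality therefore bounds the total variation distance between the two laws of $U_\ell$ by
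$$
\sqrt{M/N}+2\mathsf P_x(\chi_x(\mathbf y_1)>M)+\frac N{z^2\ell}.
$$
By the triangle inequality, $\|h_\ell\|_1$ is at most four times the $\mu$-average of this bound.

Finally, $\log\chi_x(y)\le C(d+|x|^2+|y|^2)$. A small exponential moment shows that the middle term averages to at most $e^{Cd}M^{-\beta}$. Take $M=\ell^{1/4}$ and $N=\lceil\ell^{1/2}\rceil$. ∎

### A.3 Proof of Theorem 5.1

The case $\Phi=0$ is immediate, so fix a finite $\Phi'$ with $0<\Phi'<\Phi$. Let $\Pi$ be the transition operator on the centered functions in $L^2(\mu)$. It is a self-adjoint contraction with Hilbert–Schmidt norm $\Phi$. It has no eigenvalue $\pm1$. Indeed, such an eigenfunction would satisfy $\psi(\mathbf y_1)=\pm\psi(\mathbf y_0)$ almost surely, and positivity of the density would force $\psi=0$.

At a spectral value $\lambda\in(-1,1)$, the long-run variance is $(1+\lambda)/(1-\lambda)$. The variance per observation of a block sum is
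$$
\sum_{|t|<L}\Big(1-\frac{|t|}L\Big)\lambda^{|t|}=\frac{1+\lambda}{1-\lambda}\big(1-\vartheta(\lambda)\big),
\qquad
\vartheta(\lambda)=\frac{2\lambda}L\sum_{j=0}^{\ell-1}\lambda^{2j}.
$$
Note that $2|\lambda|/L\le|\vartheta(\lambda)|\le|\lambda|$.

Functions whose spectral support is a compact subset of $(-1,1)$ form a dense subspace. We can therefore choose finitely many orthonormal functions $\phi_1,\dots,\phi_J$ in it such that
$$
\Theta=\big(\langle\phi_i,\vartheta(\Pi)\phi_j\rangle\big)_{i,j}
\quad\text{satisfies}\quad\|\Theta\|_F\ge2\Phi'/L .
$$
The eigenvalues $\vartheta_j$ of $\Theta$ lie in $(-1,1)$. Put $\psi_j=\big((1-\Pi)/(1+\Pi)\big)^{1/2}\phi_j$ and $\psi=(\psi_1,\dots,\psi_J)$. For even $m$, let
$$
X_n=n^{-1/2}\Big(\sum_{t\le n/2}\psi(\mathbf y_t)-\sum_{t>n/2}\psi(\mathbf y_t)\Big).
$$

Let $m\to\infty$ with $L$ fixed. Each $\psi_j$ is in the range of $1-\Pi$. The martingale approximation of Gordin and Lifšic (1978) and the martingale central limit theorem give $X_n\Rightarrow P_*=\mathcal N(0,I)$.

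The block sums of $\psi$ are stationary, ergodic and square integrable. Almost surely, their empirical covariance tends to $L(I-\Theta)$ and their largest norm is $o(\sqrt m)$. The central limit theorem for sampling without replacement (Hájek, 1960) then shows that the block permutation law of $X_n$ converges almost surely to $Q_*=\mathcal N(0,I-\Theta)$.

Let $\mathcal L=dP_*/dQ_*$, and take $m_0=m/2$ and $T=\log\mathcal L(X_n)$. Up to an additive constant, $T$ is a nonzero quadratic form in $X_n$, so both of its limit laws are continuous. The type I error thus converges to
$$
\Psi(\alpha)=P_*(\mathcal L>c),\qquad\text{where }Q_*(\mathcal L>c)=\alpha .
$$

By the Neyman–Pearson lemma, $\Psi(\alpha)-\alpha$ is nonnegative and concave, with maximum $d_{\rm TV}(P_*,Q_*)$. Hence
$$
\Psi(\alpha)-\alpha\ge\min(\alpha,1-\alpha)\,d_{\rm TV}(P_*,Q_*).
$$
Theorem 1.1 of Devroye, Mehrabian and Reddad (2018) states that, for positive definite $\Sigma_1,\Sigma_2$,
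$$
d_{\rm TV}\big(\mathcal N(0,\Sigma_1),\mathcal N(0,\Sigma_2)\big)\ge\tfrac1{100}\min\big(1,\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\|_F\big).
$$
This proves the first inequality with $\Phi'$ in place of $\Phi$.

For the second, let $\mathcal A=\int\sqrt{\mathcal L}\,dQ_*$. Then $\alpha\sqrt c\le\mathcal A$, and so
$$
1-\Psi(\alpha)=\int_{\mathcal L\le c}\mathcal L\,dQ_*\le\sqrt c\,\mathcal A\le\mathcal A^2/\alpha .
$$
A Gaussian integral gives
$$
\mathcal A^4=\prod_j\Big(1-\frac{\vartheta_j^2}{(2-\vartheta_j)^2}\Big)\le\exp\big(-\|\Theta\|_F^2/9\big).
$$
Thus $\mathcal A^2\le\exp(-2\Phi'^2/(9L^2))\le\exp(-\Phi'^2/(5L^2))$. Letting $\Phi'\uparrow\Phi$ completes the proof. ∎
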